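\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}

\begin{document}

\title{Hamiltonian degree sequences of non-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every $n\ge3$, exactly which lower bounds on the degree sequence force a hamiltonian Berge cycle in an $n$-vertex hypergraph. This is the analogue of Chv\'atal's theorem for set systems. It strengthens the Dirac-type theorem of F\"uredi, Kostochka and Luo (proved for $n\ge15$) and the P\'osa-type theorem of Salia (proved for $n>40$), and shows that both hold for all $n\geq 3$.
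\end{abstract}

\section{Introduction}

\subsection{Classical results on degree sequences of graphs}

Degree sequences are always written in nondecreasing order, $d_1\le\dots\le d_n$. One sequence {\em dominates} another if it is at least as large in every position. Dirac~\cite{D} showed that a graph on $n\ge3$ vertices is hamiltonian if $d_1\ge n/2$, and P\'osa~\cite{P} showed that it is enough to have $d_k>k$ for all $k<n/2$. This line of work was completed by Chv\'atal.

\begin{thm}[Chv\'atal~\cite{C}]\label{th:C}
Let $n\ge3$. An integer sequence $d_1\le\dots\le d_n\le n-1$ is dominated by the degree sequence of a nonhamiltonian graph if and only if $d_k\le k$ and $d_{n-k}\le n-k-1$ for some $1\le k<n/2$.
\end{thm}

Thus Chv\'atal's condition contains every sufficient condition for hamiltonicity that depends only on the degree sequence and is preserved when degrees increase.

\subsection{Known results on hamiltonian Berge cycles}

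A {\em hypergraph} $\cH$ is a family of distinct subsets, called {\em edges}, of a vertex set $V$. Edges may have any size. The degree $d(v)$ is the number of edges containing $v$, where $\{v\}$ is counted if it is an edge, and $d(v,w)$ is the number of edges containing both $v$ and $w$.

A {\bf Berge path} is a sequence $v_1,e_1,v_2,\dots,e_{m-1},v_m$ of distinct vertices and distinct edges with $v_t,v_{t+1}\in e_t$ for all $t$. Together with one more edge containing $v_m$ and $v_1$, it forms a {\bf Berge cycle}. The path or cycle is {\bf hamiltonian} if $m=|V|$, and $\cH$ is {\bf hamiltonian} if it has a hamiltonian Berge cycle. The theorems of Dirac and P\'osa have the following counterparts.

\begin{thm}[F\"uredi, Kostochka, Luo~\cite{FKL}]\label{th:FKL}
For $n\ge15$, an $n$-vertex hypergraph is hamiltonian if $n$ is odd and $d_1>2^{(n-1)/2}$, or $n$ is even and $d_1>2^{n/2-1}+1$.
\end{thm}

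\begin{thm}[Salia~\cite{S}]\label{th:S}
For $n>40$, an $n$-vertex hypergraph is hamiltonian if $d_k>2^k$ for all $1\le k<n/2$ and, when $n$ is even, $d_{n/2-1}>2^{n/2-1}+1$.
\end{thm}

For uniform hypergraphs, the exact Dirac-type bounds are due to Kostochka, Luo and McCourt~\cite{KLM} and a P\'osa-type theorem to Salia~\cite{S}. The latter was applied to extremal and stability problems by Wang, Gerbner and Zhao~\cite{WGZ}. Li, Lu and Luo~\cite{LLL} studied Ore-type conditions for edges of size at most $3$. For tight cycles, Zhang~\cite{Z} obtained an asymptotic Chv\'atal-type codegree condition.

Theorem~\ref{th:S} is the strongest earlier result on degree sequences of non-uniform hypergraphs that we know of. It is sufficient but not necessary. We believe that the problem of a Chv\'atal-type version is already raised in~\cite{S}, and we know of no earlier solution.

\section{New results}

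Our main result is a necessary and sufficient condition, with no restriction on $n$.

\begin{thm}\label{main}
Let $n\ge3$. An integer sequence $d_1\le\dots\le d_n$ is dominated by the degree sequence of a nonhamiltonian $n$-vertex hypergraph if and only if at least one of the following holds.
\begin{itemize}
\item[$(A_k)$] For some $2\le k<n/2$,
\[ d_k\le 2^k,\qquad d_{n-k}\le 2^{n-k-1},\qquad d_n\le 2^{n-k-1}+k2^{k-1}. \]
\item[$(B_k)$] For some $1\le k\le n/2$,
\[ d_k\le 2^{k-1}+1,\qquad d_{n-k+1}\le 2^{n-k-1}+1,\qquad d_n\le 2^{n-k-1}+k2^{k-2}+1. \]
\item[$(C)$] $n\ge4$, $d_2\le3$, $d_n\le 2^{n-3}+2$ and, if $n\ge5$, also $d_3\le 2^{n-3}+1$.
\end{itemize}
In particular, a hypergraph whose degree sequence satisfies none of these conditions has a hamiltonian Berge cycle.
\end{thm}

Three constructions prove the ``if'' part. To see that they are nonhamiltonian, note that deleting $s$ vertices and $j$ edges from a hamiltonian hypergraph, where $s+j\ge1$, leaves at most $s+j$ components. Here a deleted vertex is removed from the edges containing it.

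\begin{itemize}
\item[---] Let $2\le k<n/2$ and partition $V$ into $I,K,J$ with $|I|=|K|=k$. The edges of $\cA_k$ are all subsets of $K\cup J$ and all subsets of the sets $K\cup\{y\}$, $y\in I$. The degrees in $I$, $J$ and $K$ are $2^k$, $2^{n-k-1}$ and $2^{n-k-1}+k2^{k-1}$, respectively. Deleting $K$ leaves $k+1$ components.

\item[---] Let $1\le k\le n/2$. Define $\cB_k$ in the same way, but with $|I|=k$ and $|K|=k-1$, and add the edge $V$. The degrees in $I$, $J$ and $K$ are $2^{k-1}+1$, $2^{n-k-1}+1$ and $2^{n-k-1}+k2^{k-2}+1$. Deleting $K$ and the edge $V$ leaves $k+1$ components.

\item[---] Let $n\ge5$, $V=\{y_1,y_2\}\cup J$ with $|J|=n-2$, and $z\in J$. The edges of $\cC$ are $\{y_1\}$, $\{y_2\}$, all subsets of $J$, and the sets $V$ and $V\setminus\{z\}$. The degrees are $3,3,2^{n-3}+1,2^{n-3}+2,\dots,2^{n-3}+2$, and deleting the last two edges leaves three components. For $n=4$, let $\cC$ consist of the singletons, $V$ and two triples. Its degrees are $3,3,4,4$, and it has only three edges of size greater than $1$.
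\end{itemize}

An integer sequence satisfies $(A_k)$, $(B_k)$ or $(C)$ exactly when it is dominated by the degree sequence of $\cA_k$, $\cB_k$ or $\cC$, respectively. For odd $n$ the hypergraph $\cA_{(n-1)/2}$, and for even $n$ the hypergraph $\cB_{n/2}$, appear among the sharpness examples in~\cite{FKL}.

The literal translation of Chv\'atal's condition would ask that $d_j\le 2^j$ imply $d_{n-j}>2^{n-j-1}$ for all $j<n/2$. This does not force hamiltonicity, since every $\cB_k$ with $k<n/2$ satisfies it. In fact no item on our list can be left out.

\begin{cor}\label{cor:max}
For $n\ge4$, exactly $n-1$ degree sequences of nonhamiltonian $n$-vertex hypergraphs are maximal under domination, namely those of the $\cA_k$, the $\cB_k$ and $\cC$.
\end{cor}

Finally, we recover the earlier theorems in the whole range.

\begin{cor}\label{cor:posa}
Theorems~\ref{th:FKL} and~\ref{th:S} hold for all $n\ge3$. For even $n\ge6$, the last hypothesis of Theorem~\ref{th:S} can be weakened to $d_{n/2+1}>2^{n/2-1}+1$.
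\end{cor}

\section{Chv\'atal type conditions for hamiltonian hypergraphs}

This section proves the ``only if'' part of Theorem~\ref{main}. The main tool is an Ore-type inequality, Lemma~\ref{key}. In Subsections~\ref{ss:first} and~\ref{ss:end} we apply it to an extremal pair of vertices, chosen as in Chv\'atal's proof of Theorem~\ref{th:C}. None of the theorems quoted above is used.

\subsection{Saturated hypergraphs}

Call a nonhamiltonian hypergraph $\cH$ on $V$ {\em saturated} if no nonhamiltonian hypergraph on $V$ has degree at least as large at every vertex and larger at some vertex. The degree sequence of any nonhamiltonian hypergraph is dominated by that of a saturated one. So it suffices to show that a saturated hypergraph satisfies one of $(A_k)$, $(B_k)$, $(C)$. From now on $\cH$ is saturated, $|V|=n\ge3$, and $d_1\le\dots\le d_n$ is the degree sequence of $\cH$.

An edge is {\em nontrivial} if it has at least two vertices and {\em large} if it has at least three. Let $G$ be the graph formed by the $2$-element edges of $\cH$. The words {\em adjacent}, {\em neighbor} and {\em clique} refer to $G$. Let $U$ be the set of vertices adjacent to all other vertices. Since $G$ is nonhamiltonian, $U\ne V$.

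In a Berge cycle, an edge $\{x,y\}$ can be used only between $x$ and $y$, and these vertices are consecutive at most once when the length is at least $3$. Hence, when we build a hamiltonian cycle, we only have to check that its large edges are distinct.

\begin{lem}\label{sat}
{\rm(a)} Every nonempty clique of $G$ is an edge of $\cH$.

{\rm(b)} Any two nonadjacent vertices are the ends of a hamiltonian Berge path.

{\rm(c)} If $w\in U$ and $e\in\cH$, then $e\cup\{w\}\in\cH$. Consequently $d(y)\le2d(y,w)$ for all $y\ne w$.
\end{lem}

\begin{proof}
If a clique $e$ is missing, then adding it creates a hamiltonian cycle that uses $e$, say between $x$ and $y$. Replacing $e$ by $\{x,y\}$ gives a hamiltonian cycle in $\cH$, and (a) follows. For (b), add the missing pair and then delete it from the resulting hamiltonian cycle.

For (c), suppose $e\cup\{w\}\notin\cH$ and replace $e$ by this set. This increases $d(w)$ and keeps the other degrees, so it creates a hamiltonian cycle using $e\cup\{w\}$ between some $x$ and $y$. We can use $\{x,y\}$ instead if $w\in\{x,y\}$, and $e$ otherwise. In both cases $\cH$ is hamiltonian, a contradiction.
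\end{proof}

\subsection{A lemma for nonadjacent vertices}

\begin{lem}\label{key}
Let $u,v$ be nonadjacent. There are integers $p,q,\ell\ge0$ with
\[ p+q+\ell=n-1,\qquad d_G(u)\le p,\qquad d_G(v)\le q, \]
and a family $\cF$ of at most $\ell$ large edges, all from one hamiltonian Berge path with ends $u$ and $v$, such that the degrees $d'$ in $\cH\setminus\cF$ satisfy
\[ d'(u)\le2^p,\qquad d'(v)\le2^q,\qquad d'(u,w)\le2^{p-1},\qquad d'(v,w)\le2^{q-1}\quad\text{for all }w\in U. \]
\end{lem}

Two ideas in the proof come from earlier work. Taking a path of minimum total size and charging its edges to missing sets is from~\cite[Section~4]{FKL}. The rerouting in Claim~\ref{cl:r} is the third of the path permutations in~\cite{S}.

\begin{proof}
Among the hamiltonian Berge paths $\cP=v_1,e_1,\dots,e_{n-1},v_n$ with $v_1=u$ and $v_n=v$, choose one minimizing $\sum|e_t|$. If $e_t$ is large, then $v_t$ and $v_{t+1}$ are nonadjacent, so neither lies in $U$. Call an edge of $\cH$ {\em free} if it is not a large edge of $\cP$. No free edge contains both $u$ and $v$, since it would close $\cP$ to a hamiltonian cycle. Define the following subsets of $[n-1]$:
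\begin{align*}
X&=\{t:\text{a free edge contains $u$ and $v_{t+1}$}\},& Y&=\{t: e_t\text{ is large and }u\in e_t\},\\
X'&=\{t:\text{a free edge contains $v$ and $v_t$}\},& Y'&=\{t: e_t\text{ is large and }v\in e_t\}.
\end{align*}
Reversing $\cP$ interchanges the primed and unprimed objects. We have
\begin{equation}\label{cross}
X\cap X'=Y\cap X'=X\cap Y'=\emptyset.
\end{equation}
Indeed, an index $t$ in one of these intersections gives distinct edges $f\supseteq\{u,v_{t+1}\}$ and $f'\supseteq\{v,v_t\}$, each of which is free or equal to $e_t$. Then $v_1,\dots,v_t,f',v_n,\dots,v_{t+1},f,v_1$ is a hamiltonian cycle. Here and below, dots denote a segment of $\cP$ with its own edges.

Let $L=[n-1]\setminus(X\cup X')$ and $W=\{v_{t+1}:t\in X\}$. Then $U\subseteq N_G(u)\subseteq W$ and $v\notin W$, and every free edge containing $u$ lies in $W\cup\{u\}$.

For $t\in X\cap Y$, the {\em candidates} for $t$ are the sets
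\[ S(s,t)=(e_t\cap U)\cup\{u,v_s,v_{t+1}\},\qquad\text{where } s\le t\text{ and }v_s\in(W\cup\{u\})\setminus U. \]
Every candidate contains $u$, lies in $W\cup\{u\}$, and meets $U$ in $e_t\cap U$. It determines $t$, because $v_{t+1}$ is its last vertex outside $U$ along $\cP$. Let $Z$ be the set of those $t\in X\cap Y$ for which all candidates are free edges.

Map each free edge containing $u$ to itself, and map each $e_t$ with $t\in(X\cap Y)\setminus Z$ to a candidate for $t$ that is not a free edge. This is an injection into the subsets of $W\cup\{u\}$ containing $u$, and it preserves intersections with $U$. Therefore
\begin{equation}\label{inj}
\text{at most $2^{|X|}$ edges are mapped, and at most $2^{|X|-1}$ of them contain a given $w\in U$.}
\end{equation}

\begin{claim}\label{cl:r}
Let $t\in Z$. Then the least index $r\in[n-1]\setminus X$ exists, $r<t$, and $r\in L\setminus Y'$.
\end{claim}

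\begin{proof}
If $v_t\in W\cup\{u\}$, then $S(t,t)$ is a candidate, and hence a free edge. It is a proper subset of $e_t$ containing $v_t$ and $v_{t+1}$, contrary to the choice of $\cP$. So $t\ge2$ and $t-1\notin X$, which gives $r<t$.

For $s\le r$ we have $v_s\in W\cup\{u\}$. Put $g_s=\{v_s,v_{t+1}\}$ if $v_s\in U$, and $g_s=S(s,t)$ otherwise. Then $g_s$ is a free edge that contains $v_s$ and $v_{t+1}$ but not $v$. If $r\in Y'$, then
\[ v_{t+1},\,g_r,\,v_r,\dots,v_1,\,e_t,\,v_t,\dots,v_{r+1},\,e_r,\,v_n,\dots,v_{t+1} \]
is a hamiltonian cycle. If $r\in X'$, let $f'$ be a free edge containing $v_r$ and $v$. Then $r\ge2$ and $f'\ne g_{r-1}$, and
\[ v_{t+1},\,g_{r-1},\,v_{r-1},\dots,v_1,\,e_t,\,v_t,\dots,v_r,\,f',\,v_n,\dots,v_{t+1} \]
is a hamiltonian cycle. Thus $r\notin X'\cup Y'$.
\end{proof}

Let $R=\{r\}$ if $Z\ne\emptyset$, and $R=\emptyset$ otherwise. Define $Z'$ and $R'$ symmetrically. So if $Z'\ne\emptyset$, then $R'=\{r'\}$, where $r'$ is the greatest index outside $X'$, and $r'\in L\setminus Y$. The sets $R$ and $R'$ are disjoint: an index $t\in Z$ is not in $X'$, so $r<t\le r'$ when both are nonempty. Set
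\[ p=|X|+|R|,\qquad q=|X'|+|R'|,\qquad \ell=|L\setminus(R\cup R')|, \]
and let $\cF$ consist of the large edges $e_t$ with $t\in L\setminus(R\cup R')$. Then $p+q+\ell=n-1$, $d_G(u)\le p$ and $d_G(v)\le q$.

Since $Y$ avoids $X'$ and $R'$, an edge of $\cH\setminus\cF$ containing $u$ is either counted in~\eqref{inj} or equal to $e_t$ for some $t\in Z\cup R$. If $Z=\emptyset$, then~\eqref{inj} gives the required bounds for $u$. Otherwise write $x=|X|=p-1$. We have $|Z|\le x-|U|$, because $v_{t+1}\in W\setminus U$ for $t\in Z$. Hence
\[ d'(u)\le2^x+x+1\le2^p\qquad\text{and}\qquad d'(u,w)\le2^{x-1}+x\le2^{p-1}\quad\text{for }w\in U. \]
The bounds for $v$ follow by symmetry.
\end{proof}

We shall often use the following consequences of the lemma:
\begin{equation}\label{cons}
d(u)\le2^p+\ell,\quad d(v)\le2^q+\ell,\quad |U|\le\min\{p,q\},\quad\text{$v$ has at least $p+\ell$ nonneighbors.}
\end{equation}

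\subsection{Two lemmas on small parameters}

Write $\lambda(x)=\lceil\log_2x\rceil$.

\begin{lem}\label{num}
Let $h,h',\ell\ge0$ be integers with $\lambda(2^h+\ell)+\lambda(2^{h'}+\ell)>h+h'+\ell$. Then one of the following holds:
\begin{center}
{\rm(i)} $\ell=1$;\qquad {\rm(ii)} $\ell=2$ and $\min\{h,h'\}=0$;\qquad {\rm(iii)} $\ell\ge3$, $\max\{h,h'\}\le1$ and $h+h'+\ell\le5$.
\end{center}
\end{lem}

\begin{proof}
The function $\alpha(h)=\lambda(1+\ell2^{-h})$ is nonincreasing, and the hypothesis says that $\alpha(h)+\alpha(h')>\ell$. This is impossible for $\ell=0$ and for $\ell\ge6$, where $2\alpha(0)\le\ell$. For $\ell=2,3,4,5$ the triple $(\alpha(0),\alpha(1),\alpha(2))$ is $(2,1,1)$, $(2,2,1)$, $(3,2,1)$, $(3,2,2)$, respectively, and the lemma follows.
\end{proof}

\begin{lem}\label{small}
If $4\le n\le6$, $d_1\ge3$ and $d_n\le n$, then $d_2\le n-2$ or $d_{n-2}\le n-1$.
\end{lem}

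\begin{proof}
Suppose that $d_2\ge n-1$ and that $S$ is a set of three vertices of degree $n$. If $y,z$ are nonadjacent with $d(y)\ge n-1$ and $d(z)=n$, then Lemma~\ref{key} for $(y,z)$ gives $2^p\ge p+q$ and $2^q\ge p+q+1$, where $p+q\le5$. This forces $p=0$ and $q\le1$. If also $d(y)=n$, then $q=0$ by symmetry.

Some $y\notin S$ has degree at least $n-1$. If $S$ is a clique, then $y$ has a nonneighbor $z\in S$, since the vertices of a $4$-clique have degree at least $8$. But then $q\ge d_G(z)\ge2$, a contradiction.

So $S$ contains nonadjacent vertices $y,z$, and for them $p=q=0$. Each of $y,z$ lies in $n-1$ nontrivial edges, all belonging to $\cF$. Thus there is a hamiltonian path $v_1,e_1,\dots,v_n$ from $y$ to $z$ whose edges all contain both $y$ and $z$. Any other nontrivial edge $f\supseteq\{v_s,v_t\}$, $s<t$, would give the hamiltonian cycle
\[ v_1,\dots,v_s,f,v_t,\dots,v_n,e_{t-1},v_{t-1},\dots,v_{s+1},e_s,v_1 \]
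if $t>s+1$, or $v_1,\dots,v_s,f,v_{s+1},\dots,v_n,e_s,v_1$ if $t=s+1$. So $\cH$ has exactly $n-1$ nontrivial edges, and they all contain $S$. Let $y_0$ have the least degree outside $S$. Each of the other $n-4$ vertices outside $S$ misses at most one nontrivial edge. Hence at least three edges contain $V\setminus\{y_0\}$, which is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{main}, the vertices outside $U$}\label{ss:first}

If $d_1\le2$, then some vertex lies in at most one nontrivial edge. Every degree is then at most $2^{n-2}+1$, and $(B_1)$ holds. So we assume from now on that $d_1\ge3$. If $n=3$, this requires three nontrivial edges, and any three of them form a hamiltonian cycle. Hence $n\ge4$.

\begin{prop}\label{first}
Either $(C)$ holds, or the first two inequalities of some $(A_k)$ or $(B_k)$ hold. If $U=\emptyset$, then one of the conditions of Theorem~\ref{main} holds in full.
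\end{prop}

\begin{proof}
Let $v$ have the largest degree in $V\setminus U$, let $T$ be the set of nonneighbors of $v$, and let $u$ have the largest degree in $T$. Take $p,q,\ell$ from Lemma~\ref{key}, and put $a=\lambda(d(u))$ and $b=\lambda(d(v))$. Then $2\le a\le b$. Also $|T|\ge p+\ell\ge a$, by~\eqref{cons} and $2^p+\ell\le2^{p+\ell}$. Note that $d_{n-|U|}\le d(v)$, so $d_n=d(v)$ if $U=\emptyset$.

Suppose $a+b\le n-1$. Then $a<n/2$, and the vertices of $T$ show that $d_a\le2^a$. Since $U\cup\{u\}$ is a clique, $2^{|U|}\le d(u)$, so $|U|\le a$. Hence $d_{n-a}\le d(v)\le2^{n-a-1}$. These are the first two inequalities of $(A_a)$, and the third follows if $U=\emptyset$.

Now let $a+b\ge n$. Then Lemma~\ref{num} applies with $h=p$ and $h'=q$.

\medskip\noindent{\bf Case 1:} $\ell=1$. As $a\le p+1$, $b\le q+1$ and $n=p+q+2$, we have $a=p+1$ and $b=q+1$. So $k:=p+1\le n/2$. From $|T|\ge k$ and $|U|\le k-1$ we get $d_k\le2^{k-1}+1$ and $d_{n-k+1}\le d(v)\le2^{n-k-1}+1$. These are the first two inequalities of $(B_k)$, and again the third follows if $U=\emptyset$.

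\medskip\noindent{\bf Case 2:} $\ell=2$ and $\{p,q\}=\{0,n-3\}$. Here $U=\emptyset$, $|T|\ge2$, $d(u)\le2^{\min\{p,q\}}+2=3$ and $d_n\le2^{n-3}+2$. So $(C)$ holds unless $n\ge5$, two vertices $y_1,y_2$ have degree $3$, and every vertex of $J=V\setminus\{y_1,y_2\}$ has degree $2^{n-3}+2$. Suppose this is the case.

Since $|J|\ge3$, the vertex $y_1$ has a nonneighbor $z\in J$. Let $p_1,q_1,\ell_1,\cF_1$ be given by Lemma~\ref{key} for $(y_1,z)$. From $3\le2^{p_1+\ell_1}$ we get $q_1\le n-3$. If $q_1\le n-4$, then
\[ d(z)\le2^{q_1}+n-1-q_1\le2^{n-4}+3<2^{n-3}+2. \]
So $q_1=n-3$. The degrees of $z$ and $y_1$ now force $\ell_1=2$ and $p_1=0$, and $\cF_1$ consists of two edges containing both $y_1$ and $z$. In particular $y_1$ has no neighbors, and the argument applies to every $z\in J$. Thus the two nontrivial edges at $y_1$ contain $J$, so they are $V$ and $V\setminus\{y_2\}$. Likewise, those at $y_2$ are $V$ and $V\setminus\{y_1\}$.

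Each $z\in J$ therefore lies in $2^{n-3}-1$ edges contained in $J$, and has at most one nonneighbor in $J$. Since $|J|\ge3$, the graph $G[J]$ has a hamiltonian path. The edges $V\setminus\{y_2\}$, $V$, $V\setminus\{y_1\}$ extend it through $y_1$ and $y_2$ to a hamiltonian cycle, a contradiction.

\medskip\noindent{\bf Case 3:} $\ell\ge3$, $p,q\le1$ and $n\le6$. Now $d(v)\le2^q+\ell=n-p$. If $U\ne\emptyset$, then $p=q=|U|=1$ and $n=6$. So $d_5\le5$, which gives the first two inequalities of $(B_3)$.

If $U=\emptyset$, then $d_n\le n$ and Lemma~\ref{small} applies. For $n=4$ it gives $d_2\le3$, and $(C)$ holds. For $n=5$ it gives $d_2\le3$ or $d_3\le4$, and $(B_2)$ or $(A_2)$ holds. For $n=6$ it gives $d_2\le4$ or $d_4\le5$, and $(A_2)$ or $(B_3)$ holds.
\end{proof}

\subsection{Proof of Theorem~\ref{main}, the end}\label{ss:end}

It remains to treat $U\ne\emptyset$, where we must also bound the degrees in $U$. Let $w$ have the largest degree in $U$, and write $c(y)=d(y,w)$ for $y\notin U$. By Lemma~\ref{sat}(c), $d(y)\le2c(y)$. Write $y\preceq z$ if $c(y)<c(z)$, or if $c(y)=c(z)$ and $d(y)\le d(z)$.

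We choose $u$ and $v$ anew. Let $v$ be $\preceq$-largest in $V\setminus U$, let $T$ be its set of nonneighbors, and let $u$ be $\preceq$-largest in $T$. Take $p,q,\ell,\cF$ from Lemma~\ref{key}. Then $p,q\ge|U|\ge1$ and $|T|\ge p+\ell$.

If $y\preceq v$, then either $d(y)\le d(v)$ or $d(y)\le2(c(v)-1)$, and the same is true with $u$ in place of $v$. Put $m=\min\{p,q\}$ and $\ell^*=\max\{\ell,2\ell-2\}$. Since $u\preceq v$, we obtain
\begin{align}
c(y)&\le2^{q-1}+\ell,& d(y)&\le2^q+\ell^*&&\text{for all }y\notin U,\label{all}\\
c(y)&\le2^{m-1}+\ell,& d(y)&\le2^m+\ell^*&&\text{for all }y\in T.\label{inT}
\end{align}
Let $a=1+\lambda(c(u))$ and $b=1+\lambda(c(v))$. As $d_1\ge3$, we have $2\le a\le b$.

Suppose first that $a+b\le n-1$, so that $a<n/2$. From $2^{|U|-1}\le c(u)\le2^{p-1}+\ell\le2^{p+\ell-1}$ we get $|U|\le a\le|T|$. The vertices of $T$ have degree at most $2^a$, and the vertices outside $U$ have degree at most $2^b\le2^{n-a-1}$. Fix $T_0\subseteq T$ with $|T_0|=a$. At most $2^{n-a-1}$ edges containing $w$ avoid $T_0$, and at most $a\,c(u)\le a2^{a-1}$ of them meet $T_0$. Hence $(A_a)$ holds.

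Now let $a+b\ge n$. Then Lemma~\ref{num} applies with $h=p-1$ and $h'=q-1$, for which $h+h'+\ell=n-3$.

\medskip\noindent{\bf Case 1:} $\ell=1$. As before, $a=p+1$, $b=q+1$ and $k:=p+1\le n/2$. In particular $c(v)=2^{q-1}+1$. Since $|T|\ge k$ and $|U|\le k-1$, the first two inequalities of $(B_k)$ follow from~\eqref{all} and~\eqref{inT}.

We claim that each $y\in T$ lies in at most $2^{p-1}$ edges that contain $w$ but not $v$. Otherwise, by~\eqref{inT}, $c(y)=2^{p-1}+1$ and no edge contains $\{y,v,w\}$. Let $p_1,q_1,\ell_1,\cF_1$ be given by Lemma~\ref{key} for $(y,v)$. Suppose that $i$ members of $\cF_1$ contain $\{y,w\}$ and $j$ members contain $\{v,w\}$. Then $i+j\le\ell_1$. Now
\[ 2^{p-1}<c(y)\le2^{p_1-1}+i\le2^{p_1+i-1} \]
gives $p_1+i\ge p+1$, and in the same way $q_1+j\ge q+1$. Adding these, we get $n-1\ge p+q+2=n$. This contradiction proves the claim.

Fix $T_0\subseteq T$ with $|T_0|=k$. An edge containing $w$ either contains $v$, or avoids $T_0\cup\{v\}$, or meets $T_0$ and avoids $v$. As $q=n-k-1$, it follows that
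\[ d(w)\le(2^{q-1}+1)+2^{n-k-2}+k2^{p-1}=2^{n-k-1}+k2^{k-2}+1. \]
So $(B_k)$ holds.

\medskip\noindent{\bf Case 2:} $\ell=2$ and $\{p,q\}=\{1,n-4\}$. Here $n\ge5$, $U=\{w\}$ and $|T|\ge3$. By~\eqref{all} and~\eqref{inT}, $d_2\le4$ and $d_{n-1}\le2^{n-4}+2\le2^{n-3}$. By Lemma~\ref{key}, at most $2^{p-1}+2^{q-1}+2=2^{n-5}+3$ edges contain $w$ and meet $\{u,v\}$.

The number of edges that contain $w$ and avoid $\{u,v\}$ is at most $2^{n-3}$. It is also at most $2^{n-4}+3$, because a vertex $y\in T\setminus\{u\}$ has $c(y)\le3$. Using the first bound for $n=5$ and the second for $n\ge6$, we get $d(w)\le2^{n-3}+4$. So $(A_2)$ holds.

\medskip\noindent{\bf Case 3:} $\ell\ge3$, $p,q\le2$ and $6\le n\le8$. For $y\notin U$, \eqref{all} gives
\[ c(y)\le q+\ell=n-1-p\le n-2\qquad\text{and}\qquad d(y)\le2(q+\ell)-2\le2n-6. \]
If $|U|=1$, then each $y\ne w$ lies in at most $n-3$ large edges containing $w$, so $d(w)\le n+(n-1)(n-3)/2$. If $|U|=2$, then $p=q=2$, $n=8$ and $c(y)\le5$. Counting the edges at $w$ with zero, one, and at least two vertices outside $U$, we get $d(w)\le2+12+6\cdot3/2=23$.

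For $n=7$ we thus have $d_6\le8$ and $d_7\le19$, so $(A_3)$ holds.

For $n=8$ we have $d_6\le10$ and $d_8\le25$. By Proposition~\ref{first} and $d_1\ge3$, we also have $d_2\le4$, $d_3\le8$ or $d_5\le9$. Accordingly $(A_2)$, $(A_3)$ or $(B_4)$ holds.

Finally let $n=6$, so that $p=q=1$, $\ell=3$ and $d_5\le6$. By Proposition~\ref{first}, $d_2\le4$ or $d_4\le5$. Hence $(A_2)$ or $(B_3)$ will follow once we show that $d(w)\le11$. Since $a+b\ge6$ and $c(u),c(v)\le4$, we have $c(u),c(v)\ge3$. So at least two members of $\cF$ contain $\{u,w\}$, and at least two contain $\{v,w\}$. As $|\cF|\le3$, some $f\in\cF$ contains $\{u,v,w\}$. We take $f=\{u,v,w\}$ if this set is in $\cF$. Let $g\ne f$ be a member of $\cF$ containing $\{u,w\}$. Being large, $g$ contains a vertex $y$ of the $3$-set $J=V\setminus\{u,v,w\}$.

Suppose three edges have the form $\{w\}\cup S$ with $S\subseteq J$ and $|S|\ge2$. They form a Berge cycle on $J$, so two of them form a Berge path through $J$ starting at $y$. Precede this path by $v,f,u,g$, and join both ends to $w$ by edges of $G$. This gives a hamiltonian cycle, a contradiction. Therefore at most $1+3+2$ edges containing $w$ avoid $\{u,v\}$. By Lemma~\ref{key}, at most $1+1+3$ edges containing $w$ meet $\{u,v\}$. So $d(w)\le11$, and Theorem~\ref{main} is proved. \qed

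\section{Maximal sequences and P\'osa type conditions}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
The list has $(\lceil n/2\rceil-2)+\lfloor n/2\rfloor+1=n-1$ members. By Theorem~\ref{main}, it is enough to show that their degree sequences are pairwise incomparable. Arrange them in the groups
\[ \cB_1;\quad \cB_2\text{ and }\cC;\quad \cA_2;\quad \cB_3;\quad \cA_3;\quad \cB_4;\quad\dots \]
From each group to the next, $d_1$ strictly increases and $d_{\lfloor n/2\rfloor+1}$ strictly decreases. Within the second group, $\cB_2$ has the larger $d_n$ and $\cC$ has the larger $d_{n-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:posa}]
The hypothesis of Theorem~\ref{th:FKL} implies that of Theorem~\ref{th:S}, so we consider the latter. For $k<n/2$, the inequality $d_k>2^k$ excludes both $(A_k)$ and $(B_k)$. For even $n$, the inequality $d_{n/2+1}>2^{n/2-1}+1$ excludes $(B_{n/2})$. Condition $(C)$ is excluded by $d_2>4$ if $n\ge5$, and by $d_1>3$ if $n=4$. By Theorem~\ref{main}, the hypergraph is hamiltonian.
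\end{proof}

\begin{thebibliography}{99}

\bibitem{C} V. Chv\'atal, On Hamilton's ideals, {\em J. Combin. Theory Ser. B} 12 (1972), 163--168.

\bibitem{D} G. A. Dirac, Some theorems on abstract graphs, {\em Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{FKL} Z. F\"uredi, A. Kostochka and R. Luo, Berge cycles in non-uniform hypergraphs, {\em Electron. J. Combin.} 27(3) (2020), doi:10.37236/9346; arXiv:2002.01597.

\bibitem{KLM} A. Kostochka, R. Luo and G. McCourt, Dirac's theorem for hamiltonian Berge cycles in uniform hypergraphs, arXiv:2109.12637.

\bibitem{LLL} Y. Li, L. Lu and R. Luo, An Ore-type theorem for $[3]$-graphs, arXiv:2505.12035.

\bibitem{P} L. P\'osa, A theorem concerning Hamilton lines, {\em Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 225--226.

\bibitem{S} N. Salia, P\'osa-type results for Berge hypergraphs, {\em Electron. J. Combin.} 31(2) (2024), P2.42; arXiv:2111.06710.

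\bibitem{WGZ} Y. Wang, D. Gerbner and X. Zhao, A stability theorem for Berge Hamiltonian cycles under a minimum degree condition, arXiv:2608.04603.

\bibitem{Z} L.-M. Zhang, A Chv\'atal-type codegree condition for Hamiltonian cycles in $k$-uniform hypergraphs, arXiv:2609.08613.

\end{thebibliography}

\end{document}
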